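\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
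\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\wh}{\widehat}

\title[Sandwiching conditioned random graphs]{Sandwiching sparse random graphs conditioned on a lower tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condition $G(n,p)$ on having at most $\eta$ times the expected number of copies of a graph $H$, where $n^{-1/m_2(H)}\ll p\ll1$. Chin asked whether, for $\eta$ above a constant $\eta_H<1$, the conditioned graph can be coupled to lie between two binomial random graphs of nearly equal density. Huang and Li posed the same problem for triangles and all $\eta$, with stochastic block models in the symmetry-broken phase. We solve the triangle problem affirmatively for every $\eta\in(0,1)$ and the whole range of $p$. For every $H$ of maximum degree at least two, we answer Chin's question affirmatively once $p$ exceeds $n^{-1/m_2(H)}$ by a power of $\log n$. Such a factor is necessary in general: for $K_4$ minus an edge, the answer to the question as posed is negative.
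\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Conditioning a random graph on a rare event destroys the independence of its edges. We study how much independence survives when the event is a lower tail for a subgraph count.

Fix a graph $H$ with $v$ vertices and $k$ edges, having no isolated vertices and maximum degree at least $2$. Let $X(\Gam)$ be the number of copies of $H$ in a graph $\Gam$ on $[n]$. For fixed $\eta\in(0,1)$ put
\[
t:=\eta\,\E X(G(n,p)),\qquad r:=\eta^{1/k},
\]
and let $\bG$ be $G(n,p)$ conditioned on $\{X\le t\}$. We work in the range
\begin{equation}\label{range}
n^{-1/m_2(H)}\ll p\ll 1,\qquad m_2(H):=\max_{J\subseteq H,\ e(J)\ge2}\frac{e(J)-1}{v(J)-2}.
\end{equation}

The known descriptions of $\bG$ in this range are macroscopic. Write $A_\Gam$ for the adjacency matrix of $\Gam$ and $\|A\|_\square:=n^{-2}\max_{u,w\in[0,1]^n}|u^\top Aw|$ for the cut norm. For a partition $\pi:[n]\to\{1,2\}$, let $W^\pi_{a,b}$ be the matrix with $(x,y)$ entry $a$ if $\pi(x)=\pi(y)$ and $b$ otherwise. We call $\pi$ \emph{balanced} if $|\pi^{-1}(1)|=\lfloor n/2\rfloor$. Let $h(u):=u\log u-u+1$. We abbreviate ``with probability $1-o(1)$'' to \emph{whp}.

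\begin{theorem}[\cite{Chin25}, \cite{HL}]\label{thm:known}
Assume \eqref{range}.
\begin{enumerate}[(a)]
\item (Chin). There is $\eta_H<1$ such that for $\eta\in(\eta_H,1)$, whp $\|A_{\bG}-rp\mathbf 1\mathbf 1^\top\|_\square=o(p)$. Moreover, for each fixed graph $J$ with $m_2(J)\le m_2(H)$, whp the number of copies of $J$ in $\bG$ is $1+o(1)$ times its mean in $G(n,rp)$.
\item (Huang--Li). Let $H=K_3$. There is a constant $\eta_*=0.009217\ldots$ with the following properties. For $\eta\le\eta_*$, exactly one pair $(a_\eta,b_\eta)$ with $a_\eta<b_\eta$ minimizes $h(a)+h(b)$ over $[0,1]^2$ subject to $a^3+3ab^2\le4\eta$, and $0<a_\eta<b_\eta<1$. Whp there is a balanced $\pi$ with $\|A_{\bG}-pW^\pi_{a,b}\|_\square=o(p)$, where $(a,b)=(r,r)$ if $\eta>\eta_*$, $(a,b)=(a_\eta,b_\eta)$ if $\eta<\eta_*$, and $(a,b)$ is one of these two pairs if $\eta=\eta_*$.
\end{enumerate}
\end{theorem}

We call the pairs $(a,b)$ allowed in part (b) the \emph{phases} at $\eta$. In the setting of part (a) the only phase is $(r,r)$.

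Theorem \ref{thm:known} says nothing about properties that are sensitive to a few edges, such as the minimum degree or the presence of spanning subgraphs. This led Chin to ask for a much stronger comparison.

\begin{question}[Chin \cite{Chin25}]\label{q:chin}
Let $\eta>\eta_H$, $p\gg n^{-1/m_2(H)}$ and $\eps>0$. Can $\bG$ be coupled with two binomial random graphs so that whp
\begin{equation}\label{sandwich}
G(n,(1-\eps)rp)\subseteq\bG\subseteq G(n,(1+\eps)rp)\,?
\end{equation}
\end{question}

Huang and Li \cite[Section 8]{HL} list the triangle case as an open problem, and ask for the analogue with two-block models when $\eta<\eta_*$. Our first result solves their problem. For a symmetric matrix $q$, let $G(n,q)$ contain each pair $e$ independently with probability $q_e$.

\begin{theorem}[Triangles]\label{thm:tri}
Let $H=K_3$, fix $\eta,\eps\in(0,1)$, and assume $n^{-1/2}\ll p\ll1$. There is a coupling of $\bG$ with a phase $(a,b)$, a random partition $\pi$, and graphs $G_-,G_+$ such that
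\begin{enumerate}[(i)]
\item given $(a,b,\pi)$, the graph $G_\pm$ has the law of $G(n,(1\pm\eps)pW^\pi_{a,b})$;
\item whp both parts of $\pi$ have size $(\frac12+o(1))n$, and $G_-\subseteq\bG\subseteq G_+$.
\end{enumerate}
In particular, \eqref{sandwich} holds for all $\eta>\eta_*$.
\end{theorem}

The phase is deterministic unless $\eta=\eta_*$. For general $H$ we prove \eqref{sandwich} under a slightly stronger lower bound on $p$.

\begin{theorem}[General graphs]\label{thm:gen}
Fix $H$, $\eta\in(\eta_H,1)$ and $\eps\in(0,1)$. If $n^{-1/m_2(H)}(\log n)^{8k}\le p\ll1$, then there is a coupling under which \eqref{sandwich} holds whp.
\end{theorem}

Some power of $\log n$ is needed here, so Question \ref{q:chin} has a negative answer as posed.

\begin{theorem}[The diamond]\label{thm:diamond}
Let $H$ be $K_4$ minus an edge, so that $m_2(H)=2$. Fix $\eta,c\in(0,1)$ and assume $1\ll np^2\le(\log n)^{1/3}$. Then $\P(G(n,cp)\subseteq\bG)=o(1)$ under every coupling.
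\end{theorem}

\begin{remark}
Chin \cite{Chin25} also asks for the clique number of $\bG$. Whenever \eqref{sandwich} holds, it can be read off from the binomial model. For instance, if $p=n^{-\alpha}$ and $2/\alpha$ is not an integer, it is whp $\lfloor2/\alpha\rfloor+1$.
\end{remark}

\begin{remark}
We have not optimized the exponent $8k$, and we do not treat constant $p$. The hypothesis $\eta>\eta_H$ is used only through the conclusion of Theorem \ref{thm:known}(a).
\end{remark}

\subsection{Background}

For constant $p$, Chatterjee and Varadhan \cite{CV} showed that $\bG$ is close in cut distance to a minimizer of an entropic variational problem. Zhao \cite{Zhao} studied this problem and its sparse limit, and Kozma and Samotij \cite{KS} proved that it governs $\log\P(X\le t)$ throughout \eqref{range}. The structure of $\bG$ in this range was studied in \cite{Chin25,Chin26,HL}. For the critical window $p\asymp n^{-1/m_2(H)}$ see \cite{JPPS,KP}.

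Sandwiching was proposed by Kim and Vu \cite{KV04} for random regular graphs. Their conjecture was proved in \cite{BIM}, after progress that includes \cite{DFRS,GIM}. Achlioptas and Siminelakis \cite{AS} obtained sandwiches under constraints that depend only on the numbers of edges in prescribed classes of pairs. We build our couplings by exposing one pair at a time, as in \cite{DFRS}. The work lies in estimating the conditional probabilities, which we do in two steps.

\subsubsection{Step 1: A local Gibbs property}

Given all other pairs, a pair $e$ belongs to $\bG$ with probability either $p$ or $0$. We soften this constraint by removing a sparse random set of edges. In the remaining graph $\bG'$, the conditional probability of $e$ is about $p\exp(-\beta\ell_e)$, where $\ell_e$ is the normalized number of copies of $H$ that $e$ completes. This is a sharp large deviation estimate of Bahadur--Rao type \cite{BR} for the removed edges. It requires the numbers $\ell_e$ not to lie too close to a lattice, which is delicate because most of them converge to one or two values. We obtain the necessary fluctuations from a Cram\'er--Rao argument for the neighborhood of one vertex.

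\subsubsection{Step 2: Exceptional vertices and pairs}

For Theorem \ref{thm:gen} we show that the $\ell_e$ satisfy a mean-field equation uniformly in $e$, which forces all of them to be typical. Related equations and uniform estimates are known for exponential random graphs \cite{EG,BNN}.

For triangles with $np^2\ll\log n$, atypical pairs cannot be avoided. We therefore choose the order of exposure adaptively, and expose a pair as soon as its codegree starts to deviate. This is reminiscent of Beck's treatment of dangerous events \cite{Beck}, except that he postpones the affected variables while we bring them forward.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains preliminary estimates. Step 1 is carried out for general $H$ in Section \ref{sec:gibbs}. Theorems \ref{thm:gen}, \ref{thm:tri} and \ref{thm:diamond} are proved in Sections \ref{sec:gen}, \ref{sec:tri} and \ref{sec:diamond}, respectively.

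\subsection{Notational conventions}

\subsubsection{Asymptotic notation}
Constants $c,C>0$ and implicit constants may depend on $H$ and $\eta$. An event holds \emph{with overwhelming probability} (wop) if it fails with probability $O(n^{-K})$ for every $K$. Terms $o(1)$ are bounded by deterministic null sequences, uniformly in the vertices, pairs and graphs concerned. When a definition involves $o(1)$, the sequence is chosen to decay sufficiently slowly. If an estimate holds whp with every fixed error $\eps$, we use without comment that it holds whp with error $o(1)$.

\subsubsection{Graphs}
Graphs on $[n]$ are identified with their edge sets, and $N_\Gam(y)$ is the neighborhood of $y$. We obtain $\Gam-x$ by deleting the edges at $x$. If $x$ is isolated in $\Gam$ and $N\subseteq[n]\setminus\{x\}$, we obtain $\Gam+N$ by joining $x$ to $N$. A \emph{$p$-random} set contains each element independently with probability $p$. In $G(n,q)$, negative entries of $q$ are read as $0$.

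\subsubsection{Loads}
Let $X_e(\Gam):=X(\Gam+e)-X(\Gam-e)$, and define
\[
M:=\E X_e(G(n,p))=\frac{k\,\E X(G(n,p))}{p\binom n2}\asymp n^{v-2}p^{k-1},\qquad \ell_e(\Gam):=\frac{X_e(\Gam)}M.
\]
We call $\ell_e$ the \emph{load} of $e$. Put
\[
\om:=\min\{n^{v(J)-2}p^{e(J)-1}:J\subseteq H,\ e(J)\ge2\}.
\]
Since $H$ contains a path with two edges, $\om\le np$. In Theorems \ref{thm:tri} and \ref{thm:diamond} we have $\om=np^2$, and in Theorem \ref{thm:gen} we have $\om\ge(\log n)^{8k}$. We may therefore assume throughout that $p\to0$, $\om\to\infty$ and $np\ge(\log n)^{8k}$.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Sequential exposure}

For a random graph $G$, let $\theta_e=\theta_e(G)$ be the conditional probability that $e\in G$ given the status of all other pairs. We call $G$ \emph{$p$-bounded} if always $\theta_e\le p$. This holds when the law of $G$ has a nonincreasing density with respect to that of $G(n,p')$ for some $p'\le p$. In particular, $\bG$ is $p$-bounded.

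Any random graph can be generated from independent uniform variables $U_e\in[0,1]$. Expose the pairs one at a time, in an order that may depend on the outcomes so far. Put $e$ in $G$ if $U_e\le P_e$, where
\begin{equation}\label{Pe}
P_e:=\P(e\in G\mid\cF)=\E[\theta_e\mid\cF]
\end{equation}
and $\cF$ records the status of the pairs already exposed. It follows that a $p$-bounded graph can be coupled inside $G(n,p)$. We refer to this as \emph{domination}.

\begin{lemma}\label{lem:expose}
Let $G$ be $p$-bounded, and let $q$ be deterministic with entries in $[0,p]$. Suppose that whp $\max_e|\theta_e-q_e|=o(p)$. Then for each fixed $\eps>0$ there is a coupling under which whp
\begin{equation}\label{additive}
G(n,q-\eps p)\subseteq G\subseteq G(n,q+\eps p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cB$ be the event that the assumed estimate fails. By Doob's maximal inequality, whp $\P(\cB\mid\cF)\le\P(\cB)^{1/2}=o(1)$ at every step. In that case $P_e=q_e+o(p)$ for all $e$, by \eqref{Pe}. Take the outer graphs to be $\{e:U_e\le q_e\pm\eps p\}$.
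\end{proof}

\subsection{Subgraph counts}

Consider ordered pairs of copies counted by $X_e(G(n,p))$ that share a vertex outside $e$. Those with intersection $J\ni e$ contribute $O(M^2/(n^{v(J)-2}p^{e(J)-1}))$ in expectation. Hence
\begin{equation}\label{overlap}
\E\,\#\{\text{such pairs}\}=O(M^2/\om),\qquad\text{and so}\qquad\E\,\ell_e(G(n,p))^2=O(1).
\end{equation}

We use the Kim--Vu inequality \cite{KV00} in the following form. Let $Y$ be a multilinear polynomial of degree at most $k$, with nonnegative coefficients, in at most $n^2$ independent indicators. Let $E'$ be the largest mean of a partial derivative of $Y$ of order at least one, and let $E:=\max(\E Y,E')$. Then wop
\begin{equation}\label{KV}
|Y-\E Y|=O\big(\sqrt{EE'}\,(\log n)^{2k}\big).
\end{equation}

Let $T_j^x(\Gam)$ count the ways to choose a copy of $H$ in $K_n$ containing the vertex $x$, together with $j$ of its edges, so that its other $k-j$ edges lie in $\Gam$.

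\begin{defn}
A graph $\Gam$ is \emph{tame} if its maximum degree is at most $2np$ and, for all $x$ and $0\le j\le k$, the count $T_j^x(\Gam)$ is at most twice its mean in $G(n,p)$.
\end{defn}

Tameness is a decreasing property, and it implies
\begin{equation}\label{tame}
T_j^x(\Gam)=O(nMp^{1-j}).
\end{equation}
For $Y=T_j^x(G(n,p))$ we have $E'=O(\E Y/(np))$. By \eqref{KV} and Chernoff's bound, $G(n,p)$ is wop tame. The same holds for $G(n,p)+e$, which is $G(n,p)$ conditioned on an event of probability $p\ge1/n$. By domination, if $G$ is $p$-bounded then wop all the graphs $G+e$ are tame.

\subsection{The slack}

Write $B(\Gam):=(t-X(\Gam))/M$.

\begin{lemma}\label{lem:slack}
For every $\delta>0$ there is $c>0$ such that, for $1\le u=o(n^2p)$,
\[
\P\Big(\bG\text{ is tame},\ e(\bG)\le(1-\delta)p\tbinom n2,\ B(\bG)\ge u\Big)\le2e^{-cu}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of graphs with these three properties, and let $\mathcal A'$ be the set of graphs with $X\le t$ and at most $(1-\delta/2)p\binom n2$ edges. Put $s:=c'u/n^2$. By \eqref{tame}, adding $G(n,s)$ to $\Gam\in\mathcal A$ creates $O(sn^2M)$ copies of $H$ in expectation. If $c'$ is small, Markov's inequality shows that the union lies in $\mathcal A'$ with probability at least $1/2$. Thus $\P(G(n,p)\in\mathcal A)\le2\P(G(n,\bar p)\in\mathcal A')$, where $1-\bar p=(1-p)(1-s)$.

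At a graph in $\mathcal A'$ with $j$ edges, the likelihood ratio of $G(n,\bar p)$ to $G(n,p)$ is at most
\[
\exp\Big(sj/p-s\big(\tbinom n2-j\big)\Big)\le e^{-cu}.
\]
Dividing by $\P(X(G(n,p))\le t)$ gives the claim.
\end{proof}

\section{A local Gibbs property}\label{sec:gibbs}

To each phase $(a,b)$ we attach numbers $\lam_1,\lam_2\in(0,1]$ and $\beta>0$ satisfying
\begin{equation}\label{phase}
a=e^{-\beta\lam_1},\qquad b=e^{-\beta\lam_2},\qquad\tfrac12(a\lam_1+b\lam_2)=\eta.
\end{equation}
For $(r,r)$ take $\lam_1=\lam_2=r^{k-1}$ and $\beta=r^{1-k}\log(1/r)$. For $(a_\eta,b_\eta)$ take $\lam_1=(a^2+b^2)/2$ and $\lam_2=ab$. The constraint in Theorem \ref{thm:known}(b) is active because $h$ is strictly decreasing on $[0,1]$, and the first two equations in \eqref{phase} are the Lagrange conditions.

The following assumption is in force throughout this section. It is verified in Sections \ref{sec:gen} and \ref{sec:tri}.

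\begin{assumption}\label{assu}
There is $c>0$ such that whp the following hold for some phase.
\begin{enumerate}[(i)]
\item $e(\bG)=(\frac{a+b}2+o(1))p\binom n2$.
\item After discarding $o(n^2)$ pairs, the others form two classes of equal size, on which the load in $\bG$ is $\lam_1+o(1)$ and $\lam_2+o(1)$, respectively.
\item For all but $o(n^2)$ ordered pairs $(x,y)$, at least $cM$ of the copies counted by $X_{xy}(\bG)$ have a second edge at $x$.
\end{enumerate}
\end{assumption}

For large $n$, no graph satisfies (ii) for two different phases. Now set
\[
m:=np^{3/4},\qquad\rho:=m\big/\tbinom n2,\qquad(1-p')(1-\rho)=1-p.
\]
Then $np\ll m\ll n\sqrt p$ and $\rho\ll p$. Let $(\bG',\bR)$ be independent samples of $G(n,p')$ and $G(n,\rho)$, conditioned on $X(\bG'\cup\bR)\le t$. We realize $\bG$ as $\bG'\cup\bR$. The density of $\bG'$ with respect to $G(n,p')$ is proportional to the nonincreasing function
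\[
g(\Gam):=\P\big(X(\Gam\cup G(n,\rho))\le t\big).
\]
So $\bG'$ is $p$-bounded, and its law is invariant under relabeling the vertices.

\begin{remark}\label{rmk:core}
It suffices to prove Theorems \ref{thm:tri} and \ref{thm:gen} for $\bG'$, with $\eps/2$ in place of $\eps$. Indeed, $\bR$ is $\rho$-bounded given $\bG'$. It can therefore be sampled last, inside a copy of $G(n,\rho)$ independent of everything sampled before. Since $\rho=o(p)$, this copy can be absorbed into the upper graph.
\end{remark}

\begin{defn}\label{def:good}
A graph $\Gam$ in which $x$ is isolated is \emph{good at $x$}, for a given phase, if its loads satisfy Assumption \ref{assu}(ii), if $B(\Gam)=(\eta+o(1))m$, and if $\Gam+N$ is tame with probability at least $1-n^{-2}$ for a $p$-random set $N$. For such $\Gam$ we write
\[
u(N):=\big(X(\Gam+N)-X(\Gam)\big)/M,
\]
and we call $N$ \emph{tame} if $\Gam+N$ is tame.
\end{defn}

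By \eqref{tame}, $u(N)=O(np)=o(m)$ for tame $N$. Our goal in this section is the following.

\begin{prop}\label{prop:gibbs}
Whp, with the phase given by Assumption \ref{assu}, the graph $\bG'-x$ is good at $x$ for every $x$, and
\begin{equation}\label{gibbs}
\theta_e(\bG')=p\big(e^{-\beta\ell_e(\bG')}+o(1)\big)\qquad\text{for every pair }e.
\end{equation}
Moreover, whenever $\Gam$ is good at $x$ and $N$ is tame,
\begin{equation}\label{rowweight}
g(\Gam+N)=g(\Gam)\exp\big(-\beta u(N)+o(np)\big).
\end{equation}
\end{prop}

We deduce it from three lemmas, proved in the subsections below. The distance of the loads from a lattice is measured by
\[
\psi_\Gam(\zeta):=\rho\sum_{f\notin\Gam:\ \ell_f(\Gam)\le2}\big(1-\cos(\zeta\ell_f(\Gam))\big).
\]

\begin{lemma}\label{lem:good}
Whp $\bG'$ satisfies Assumption \ref{assu}(ii,iii) and each $\bG'-x$ is good at $x$, all with the phase of $\bG$.
\end{lemma}

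\begin{lemma}\label{lem:tilt}
Let $\Gam$ be good at $x$.
\begin{enumerate}[(a)]
\item There is a function $\Phi:\R\to\R$ such that
\[
g(\Gam+N)\asymp m^{-1/2}e^{-\Phi(u(N))}\qquad\text{for all tame }N.
\]
Its derivative takes values in $[\beta/2,2\beta]$, is $O(1/m)$-Lipschitz, and equals $\beta+o(1)$ on $[0,Cnp]$ for each fixed $C$.
\item Suppose also that $\psi_\Gam\to\infty$ uniformly on compact subsets of $[1,\infty)$. If $N\subseteq N'$ are tame, then
\[
g(\Gam+N')/g(\Gam+N)=e^{-\beta(u(N')-u(N))}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lattice}
For each fixed $K$, whp $\psi_{\bG'-x}(\zeta)\ge K$ for all $x\in[n]$ and $\zeta\in[1,K]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:gibbs}]
Goodness is given by Lemma \ref{lem:good}, and \eqref{rowweight} follows from Lemma \ref{lem:tilt}(a). For $e=xy$ we have
\[
\frac{\theta_e}{1-\theta_e}=\frac{p'}{1-p'}\cdot\frac{g(\bG'+e)}{g(\bG'-e)}.
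\]
Wop all the graphs $\bG'+e$ are tame. By Lemma \ref{lem:lattice}, whp Lemma \ref{lem:tilt}(b) applies to every $\bG'-x$. This gives \eqref{gibbs}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:good}}

Given $\bG$, we obtain $\bG'$ by deleting edges independently with probability $\delta:=1-p'/p=(1+o(1))\rho/p$. Hence $\sum_f(\ell_f(\bG)-\ell_f(\bG'))$ has mean $O(\delta n^2)=o(n^2)$, and (ii) and (iii) pass to $\bG'$, with $c/2$ in place of $c$.

By Assumption \ref{assu}(i) and Lemma \ref{lem:slack}, whp $0\le B(\bG)\le\sqrt m$. In that case
\[
\E[X(\bG)-X(\bG')\mid\bG]=(1+o(1))k\delta t=(\eta+o(1))mM.
\]
By the Efron--Stein inequality, the conditional variance is at most $\delta\sum_{e\in\bG}X_e(\bG)^2$. This has mean $O(mM^2)$ by domination and \eqref{overlap}. So whp $B(\bG')=(\eta+o(1))m$.

If $\bG'$ is tame, then \eqref{tame} gives, for every $x$,
\begin{equation}\label{stable}
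B(\bG'-x)-B(\bG')=O(np),\qquad\sum_f\big(\ell_f(\bG')-\ell_f(\bG'-x)\big)=O(n).
\end{equation}
This yields the first two conditions of Definition \ref{def:good}. The third holds wop by Markov's inequality, since $(\bG'-x)+N$ is dominated by $G(n,p)$ for an independent $p$-random $N$.\qed

\subsection{Proof of Lemma \ref{lem:tilt}}

Write $\ell_f=\ell_f(\Gam)$ and $B=B(\Gam)$. Let $R$ be an unconditioned sample of $G(n,\rho)$, and put
\[
S:=\sum_{f\in R\setminus\Gam}\ell_f,\qquad F(u):=\P(S\le B-u).
\]
We first show that for tame $N$,
\begin{equation}\label{linear}
(1-o(1))F\big(u(N)+p^{1/4}\big)\le g(\Gam+N)\le(1+o(1))F(u(N)).
\end{equation}
Let $S'$ be the part of $S$ coming from pairs outside $\Gam+N$. Then
\[
X((\Gam+N)\cup R)=X(\Gam)+M\big(u(N)+S'+I\big).
\]
Here $MI$ counts the copies with at least two edges in $R\setminus(\Gam+N)$, together with those having exactly one such edge and at least one edge from $x$ to $N$. Thus $I\ge0$ is increasing in $R$, and \eqref{tame} gives $\E I=O(\rho^2n^2/p+\rho n)=O(\sqrt p)$. By the inequalities of Harris and Markov, \eqref{linear} holds with $S'$ in place of $S$. Now $S-S'$ is nonnegative, is independent of $S'$, and vanishes with probability at least $1-n\rho=1-o(1)$. This proves \eqref{linear}.

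\emph{Part (a).} Let $\kappa(\alpha):=\log\E e^{-\alpha S}$ for $\alpha\in[\beta/2,2\beta]$, and let $\P_\alpha$ have density $e^{-\alpha S-\kappa(\alpha)}$. Under $\P_\alpha$ the pairs $f\notin\Gam$ lie in $R$ independently, with probabilities $\rho_f=(1+o(1))\rho e^{-\alpha\ell_f}$. The functions $\ell^je^{-\alpha\ell}$ are bounded and $e(\Gam)=o(n^2)$. Hence the hypothesis on the loads gives
\[
-\kappa'(\alpha)=\tfrac m2\big(\lam_1e^{-\alpha\lam_1}+\lam_2e^{-\alpha\lam_2}+o(1)\big),\qquad\kappa''(\alpha)\asymp m,\qquad\sum_f\rho_f\ell_f^3=O(m).
\]
Define
\[
\Phi(u):=\max_{\alpha\in[\beta/2,2\beta]}\{\alpha(u-B)-\kappa(\alpha)\}.
\]
Then $\Phi'(u)$ is the maximizing $\alpha$, and it is $O(1/m)$-Lipschitz because $\kappa''\asymp m$.

Let $0\le u\le Cnp$ and $\alpha=\Phi'(u)$. By \eqref{phase}, $-\kappa'(\beta)=B-u+o(m)$. So $\alpha=\beta+o(1)$, and $Y:=S-(B-u)$ has mean zero under $\P_\alpha$. Its variance is $\sigma^2:=\kappa''(\alpha)\asymp m$. For $w\ge0$,
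\begin{equation}\label{tilted}
F(u+w)=e^{-\Phi(u)}\,\E_\alpha\big[e^{\alpha Y}1_{Y\le-w}\big].
\end{equation}
By the Berry--Esseen theorem, $Y$ lies in any given unit interval with probability $O(1/\sigma)$, and it lies in $[-C',-1]$ with probability at least $1/\sigma$ if $C'$ is a large constant. So the expectation in \eqref{tilted} is of order $m^{-1/2}$ for $w\in[0,1]$. With \eqref{linear}, this proves (a).

\emph{Part (b).} Let $\chi(\zeta):=\E_\alpha e^{i\zeta Y}$. Then
\[
|\chi(\zeta)|\le\exp\Big(-\sum_f\rho_f(1-\rho_f)(1-\cos\zeta\ell_f)\Big)\le e^{-c\psi_\Gam(\zeta)}.
\]
For $|\zeta|\le1$ this is at most $e^{-c'm\zeta^2}$. For larger $\zeta$ we follow Esseen \cite{Esseen}. Keep only the terms of $\psi_\Gam$ with $\ell_f\ge\lam_0:=\min(\lam_1,\lam_2)/2$, of which there are $(1-o(1))\binom n2$. Jensen's inequality gives, for fixed $K$,
\[
\int_1^Ke^{-c\psi_\Gam(\zeta)/2}\,d\zeta\le\max_{\lam_0\le\ell\le2}\int_1^Ke^{-cm(1-\cos\zeta\ell)/4}\,d\zeta=O_K(1/\sigma).
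\]
Since $\psi_\Gam\to\infty$ uniformly on $[1,K]$, it follows that $\int_{1\le|\zeta|\le K}|\chi|=o(1/\sigma)$.

By Fourier inversion, the central limit theorem and dominated convergence, $\sqrt{2\pi}\,\sigma\,\E_\alpha\phi(Y)\to\int\phi$ for every continuous integrable $\phi$ with compactly supported Fourier transform. Hence $\sqrt{2\pi}\,\sigma$ times the law of $Y$ converges vaguely to Lebesgue measure \cite[Section 10.2]{Breiman}. This holds along any sequence of choices of $\Gam$ and $u$. The bound for unit intervals controls the tail, so
\[
\sqrt{2\pi}\,\sigma\,\E_\alpha\big[e^{\alpha Y}1_{Y\le-w}\big]=e^{-\beta w}/\beta+o(1)
\]
uniformly in $w\ge0$. By \eqref{tilted}, $F(u+w)=(e^{-\beta w}+o(1))F(u)$. Then \eqref{linear} gives $g(\Gam+N)=(1+o(1))F(u(N))$ for tame $N$, and (b) follows.\qed

\subsection{Proof of Lemma \ref{lem:lattice}}

Fix a phase. Choose a constant $0<\tau\le1/(4K)$, with $5\tau<|\lam_1-\lam_2|$ if $\lam_1\ne\lam_2$. Fix a Lipschitz function $\varphi$ on $\R^2$ with $|\varphi(s,s')|\le|s-s'|$ such that
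\begin{itemize}
\item $\varphi(s,s')=s-s'$ if $s$ and $s'$ are within $\tau$ of the same $\lam_i$;
\item $\varphi(s,s')=0$ unless $s$ and $s'$ are within $2\tau$ of the same $\lam_i$.
\end{itemize}
Define
\[
\cV(\Gam):=\tbinom n2^{-2}\sum_{e,f\notin\Gam}\varphi\big(\ell_e(\Gam),\ell_f(\Gam)\big)^2.
\]
If $|s-s'|\le1$, then $(s-s')^2\le C\big((1-\cos s)+(1-\cos s')\big)$. Hence $\psi_\Gam(\zeta)\ge cm\cV(\Gam)$ for $\zeta\in[1,K]$. If $\bG'$ is tame, then \eqref{stable} gives
\begin{equation}\label{Vstable}
\cV(\bG'-x)=\cV(\bG')+O(1/n)=\cV(\bG')+o(1/m)\qquad\text{for every }x.
\end{equation}
It therefore suffices to treat one vertex $x$. Write $\Gam:=\bG'-x$ and $N:=N_{\bG'}(x)$. Fix $L$, and let $\cB$ be the event that $\Gam$ is good at $x$ for our phase and $\cV(\Gam)\le L/m$. By Lemma \ref{lem:good}, we need only show that $\P(\cB)=o(1)$. Constants below may depend on $K$ and $L$.

\smallskip
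\emph{A smoothed law.} Given $\Gam$, the set $N$ has the law of a $p'$-random set reweighted by $g(\Gam+N)$. Define $\wh\P$ by keeping the law of $\Gam$ and, on $\cB$, replacing this weight by $e^{-\Phi(u(N))}$. Both weights are nonincreasing in $N$. So $\Gam+N$ is still dominated by $G(n,p)$, and on $\cB$ the set $N$ is tame with conditional probability at least $1-n^{-2}$ under both laws. By Lemma \ref{lem:tilt}(a),
\begin{equation}\label{contig}
\wh\P(\mathcal E\cap\cB)\le C\,\P(\mathcal E\cap\cB\cap\{N\text{ tame}\})+n^{-2}\qquad\text{for every event }\mathcal E.
\end{equation}

Condition on a graph $\Gam$ in $\cB$. For $w\notin N\cup\{x\}$ let
\[
\Lambda_w(N):=\frac{\wh\P(N+w\mid\Gam)}{\wh\P(N\mid\Gam)}=\frac{p'}{1-p'}\,e^{-[\Phi(u(N+w))-\Phi(u(N))]}\le2p,
\]
and put $\Lambda:=\sum_w\Lambda_w$. For any function $Z$ of $N$ we have $\wh\E\sum_{z\in N}Z(N-z)=\wh\E[\Lambda Z]$. Equivalently,
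\begin{equation}\label{ibp}
\wh\E\big[(|N|-\Lambda)Z\big]=\wh\E\sum_{z\in N}\big(Z(N)-Z(N-z)\big).
\end{equation}
We claim that
\begin{equation}\label{fisher}
\wh\E\big[(|N|-\Lambda)^2\mid\Gam\big]=O(np).
\end{equation}
Write $l_w:=\ell_{xw}(\Gam+N)$. For $z\in N$, let $l_{zw}\ge0$ be the decrease in $l_w$ when $z$ is removed from $N$. Then $\sum_{z\in N}l_{zw}\le kl_w$ and $\sum_{z\in N}l_z\le ku(N)$. The bounds on $\Phi'$ give
\[
\Lambda_w(N-z)-\Lambda_w(N)\le Cp\,(l_{zw}+l_zl_w/m)\qquad(z\in N,\ w\notin N).
\]
Summing, we get
\[
\sum_{z\in N}\big(\Lambda(N-z)-\Lambda(N)\big)\le2p|N|+Cp\Big(1+\frac{u(N)}m\Big)\sum_wl_w.
\]
This is $O(np)$ for tame $N$, by \eqref{tame}. For all $N$ the left side is at most $2n^2p$. Taking $Z=|N|-\Lambda$ in \eqref{ibp} now proves \eqref{fisher}.

\smallskip
\emph{The test function.} Choose a vertex $y\ne x$ and a pair $f$, uniformly and independently of everything else. We apply \eqref{ibp} to
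\[
Z:=1_\cB\,1_{y\notin N}\,1_{f\notin\Gam}\,\varphi\big(l_y,\ell_f(\Gam)\big)
\]
and average over $\Gam$, $y$ and $f$.

On $\cB\cap\{N\text{ tame}\}$ we have $\cV(\bG')\le(L+1)/m$ by \eqref{Vstable}. On the same event, replacing $\Gam$ by $\bG'$ in the two factors involving $f$ changes the average of $Z^2$ over $f$ by $O(1/n)$. By \eqref{contig} and the invariance of $\bG'$ under relabeling,
\[
\wh\E Z^2\le C\,\E\big[\cV(\bG')1_{\cV(\bG')\le(L+1)/m}\big]+O(1/n)=O(1/m).
\]
By \eqref{fisher} and Cauchy--Schwarz, the left side of \eqref{ibp} is $O(\sqrt{np/m})=o(1)$.

Let $D$ be the sum on the right side of \eqref{ibp}. Since $|D|\le C(1+l_y)$, it is bounded in $L^2(\wh\P)$ by \eqref{overlap}. Also $\wh\E\sum_{z\in N}l_{zy}^2=O(1/\om)$ by \eqref{overlap}. Combining this with Lemma \ref{lem:good} and \eqref{contig}, the following hold on $\cB$ outside an event of $\wh\P$-probability $o(1)$:
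\begin{itemize}
\item $y\notin N$ and $f\notin\Gam$;
\item each of $l_y$ and $\ell_f(\Gam)$ is within $o(1)$ of $\{\lam_1,\lam_2\}$;
\item $\max_{z\in N}l_{zy}=o(1)$ and $\sum_{z\in N}l_{zy}\ge c$.
\end{itemize}
When these hold, $D=\sum_zl_{zy}\ge c$ if $l_y$ and $\ell_f(\Gam)$ are near the same $\lam_i$, and $D=0$ otherwise. Given $(\Gam,N,y)$, the first case has probability at least $\frac12-o(1)$. Therefore $\wh\E D\ge\frac c2\P(\cB)-o(1)$. Comparing the two sides of \eqref{ibp} gives $\P(\cB)=o(1)$.\qed

\section{General graphs}\label{sec:gen}

In this section we assume the hypotheses of Theorem \ref{thm:gen}.

\subsection{Verification of Assumption \ref{assu}}

Part (i) follows from the cut norm bound in Theorem \ref{thm:known}(a). Fix an oriented edge $(i,j)$ of $H$. Let $Z_{xy}$ count the embeddings of $H-ij$ in $\bG$ with $i\mapsto x$ and $j\mapsto y$.

Let $J$ consist of two copies of $H-ij$ glued at $i$ and $j$. Then $m_2(J)\le m_2(H)$. To see this, apply the bound $e(J')-1\le m_2(H)(v(J')-2)$ to the two halves $J'$ of a subgraph of $J$. If they share both $i$ and $j$, first add the edge $ij$ to each. Otherwise use $m_2(H)\ge1$.

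By \eqref{overlap} and domination, whp $\sum Z_{xy}^2$ differs from the number of embeddings of $J$ by $o(n^2M^2)$. So Theorem \ref{thm:known}(a) gives, whp,
\[
\sum_{x\ne y}Z_{xy}^s=(1+o(1))\,n^2\big(n^{v-2}(rp)^{k-1}\big)^s\qquad(s=1,2).
\]
By Chebyshev's inequality, $Z_{xy}=(1+o(1))n^{v-2}(rp)^{k-1}$ for all but $o(n^2)$ pairs. Summing over oriented edges gives (ii). Taking $i$ of degree at least $2$ gives (iii).

\subsection{Proof of Theorem \ref{thm:gen}}

By Proposition \ref{prop:gibbs}, Lemma \ref{lem:expose} and Remark \ref{rmk:core}, it suffices to show that whp $e^{-\beta\ell_e(\bG')}=r+o(1)$ for \emph{every} pair $e$. By Lemma \ref{lem:good} this holds for all but $o(n^2)$ pairs. The two claims below therefore complete the proof. For a symmetric matrix $W$ with entries in $[0,1]$, write $L_e(W):=\E\,\ell_e(G(n,pW))$.

\begin{claim}\label{claim:mf}
Whp there is such a matrix $W$ with
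\[
W_e=e^{-\beta\ell_e(\bG')}+o(1)\quad\text{and}\quad\ell_e(\bG')=L_e(W)+o(1)\qquad\text{for all }e.
\]
\end{claim}

\begin{claim}\label{claim:rigid}
Suppose that $W_e=e^{-\beta L_e(W)}+o(1)$ for all $e$, and that $W_e=r+o(1)$ for all but $o(n^2)$ pairs. Then $W_e=r+o(1)$ for all $e$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:mf}]
In $G(n,p)$, every partial derivative of $X_e$ of order at least one has mean $O(M/\om)$. By \eqref{KV} and domination, wop $X_e(\bG')\le2M$ for all $e$, and all these derivatives are $O(M(\log n)^{2k}/\om)$ at $\bG'$.

Let $G_0$ contain each edge of $\bG'$ independently with probability $\gamma:=1/\log n$, and let $G_1:=\bG'\setminus G_0$. Apply \eqref{KV} conditionally on $\bG'$. Since $(\log n)^{3k}/\sqrt\om\le\gamma^k$, wop
\begin{equation}\label{thin}
\ell_e(G_0)=\gamma^{k-1}\ell_e(\bG')+O(\gamma^k),\qquad\ell_e(G_1)=\ell_e(\bG')+o(1)\qquad\text{for all }e.
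\end{equation}
Put $W_e:=\exp(-\beta\gamma^{1-k}\ell_e(G_0))$. This depends only on $G_0$, and it satisfies the first assertion.

Given $G_0$ and the other pairs of $G_1$, a pair $e\notin G_0$ lies in $G_1$ with probability
\[
\frac{(1-\gamma)\theta_e(\bG')}{1-\gamma\theta_e(\bG')}\le p.
\]
By \eqref{gibbs}, whp this equals $pW_e+o(p)$ for all such $e$. So for $G_0$ outside an event of probability $o(1)$, Lemma \ref{lem:expose} applies to $G_1$ given $G_0$, with $q_e=pW_e1_{e\notin G_0}$. Extend the outer graphs independently to the pairs in $G_0$. We obtain, whp,
\[
G(n,p(W-\eps))\subseteq\bG',\qquad G_1\subseteq G(n,p(W+\eps)).
\]
By \eqref{KV}, applied conditionally on $G_0$, wop every $e$ has load $L_e(W)+O(\eps)$ in both outer graphs. Now use \eqref{thin} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:rigid}]
Call $y$ \emph{flat} if $\sum_z|W_{yz}-r|=o(n)$. All but $o(n)$ vertices are flat. For an arbitrary vertex $x$ put $d_x:=(rn)^{-1}\sum_zW_{xz}$.

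The number $L_{xy}(W)$ is the average of $\prod_{f\in H-ij}W_{\phi(f)}$ over the $2k$ oriented edges $(i,j)$ of $H$ and the injections $\phi$ with $\phi(i)=x$ and $\phi(j)=y$. If $y$ is flat, each factor not involving $x$ can be replaced by $r$ at a cost of $o(1)$. Hence
\[
L_{xy}(W)=r^{k-1}Q(d_x)+o(1),\qquad Q(d):=\frac1{2k}\sum_{i\in V(H)}\deg(i)\,d^{\deg(i)-1}.
\]
By \eqref{phase}, $W_{xy}=r^{Q(d_x)}+o(1)$ for flat $y$. Averaging over $y$ gives $rd_x-r^{Q(d_x)}=o(1)$. The function $d\mapsto rd-r^{Q(d)}$ vanishes at $1$ and has derivative at least $r$ on $[0,\infty)$. So $d_x=1+o(1)$, and $W_{xy}=r+o(1)$ for all $x$ and all flat $y$. In particular every vertex is flat, with a new error term. Repeating the argument proves the claim.
\end{proof}

\section{Triangles}\label{sec:tri}

Now let $H=K_3$. Then $\om=np^2=(1+o(1))M$, and $M\ell_{xy}$ is the codegree of $x$ and $y$. For a random graph $G$ and a symmetric matrix $q$ with entries in $[0,p]$, consider the following conditions, required for all $x\ne y$.
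\begin{enumerate}[(E1)]
\item Degrees are at most $2np$, and codegrees are at most $2\om+\log^2n$.
\item $\theta_{xy}=p\,e^{-\beta\ell_{xy}}+o(p)$.
\item $q_{xy}=p\exp\big(-\frac\beta\om\sum_{z\in N_G(y)\setminus\{x\}}q_{xz}\big)+o(p)$.
\item $\sum_{z\in N_G(y)\setminus\{x\}}|\theta_{xz}-q_{xz}|=o(\om)$.
\end{enumerate}

\begin{prop}\label{prop:structure}
There is a coupling of $\bG'$ with a phase $(a,b)$ and two partitions $\pi_0,\pi$ such that the following holds for $(a,b,\pi_0,\pi)$ outside an event of probability $o(1)$. The parts of $\pi$ have size $(\frac12+o(1))n$. Under its conditional law given $(a,b,\pi_0,\pi)$, the graph $\bG'$ is $2p$-bounded and whp satisfies (E1)--(E4) with $q=pW^\pi_{a,b}$.
\end{prop}

\begin{prop}\label{prop:adaptive}
Fix $\beta>0$ and let $q$ be deterministic. If $G$ is $2p$-bounded and whp satisfies (E1)--(E4), then for each fixed $\eps>0$ there is a coupling under which \eqref{additive} holds whp.
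\end{prop}

Since $a$ and $b$ are positive constants, Theorem \ref{thm:tri} follows from these propositions and Remark \ref{rmk:core}.

\subsection{Random neighborhoods}

A \emph{template} is a triple $(a,b,\pi_0)$ consisting of a phase and a balanced partition. We identify it with $W=W^{\pi_0}_{a,b}$, and say that $\Gam$ is \emph{close} to $W$ if $\|A_\Gam-pW\|_\square=o(p)$. The next lemma is a version of the inheritance of sparse regularity due to Gerke, Kohayakawa, R\"odl and Steger \cite{GKRS}. We include a short proof of the form we need.

\begin{lemma}\label{lem:inherit}
Fix $\eps,K>0$. Let $\Gam$ be close to $W$ and have maximum degree at most $2np$. For a vertex set $N$ put
\[
E_y(N):=|N_\Gam(y)\cap N|-p\sum_{z\in N}W_{yz},
\]
and call $y$ \emph{deviant} if $|E_y(N)|>\eps\om$. Let $N$ contain vertices independently with probabilities at most $p$. For large $n$, each of the following events has probability at most $e^{-Knp}$:
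\begin{enumerate}[(a)]
\item $|N|\le2np$ and more than $\eps n$ vertices are deviant;
\item $|N|\le2np$ and more than $\eps np$ vertices of $N$ are deviant.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $N=N_0\sqcup N_1$ by fair coins. Given $N_0$, the set $N_1$ is dominated by a $p$-random set. So if $D$ is determined by $N_0$ and $s>0$, then
\begin{equation}\label{hit}
\P\big(|D|\le\delta n,\ |N_1\cap D|\ge snp\big)\le(e\delta/s)^{snp}.
\end{equation}
Given $N$ with $|N|\le2np$, the difference $E_y(N_0)-E_y(N_1)$ has mean zero and variance at most
\begin{equation}\label{splitvar}
|N_\Gam(y)\cap N|+2np^3\le|E_y(N)|+3\om.
\end{equation}

Suppose (a) occurs. The left side of \eqref{splitvar} sums over $y$ to $O(n\om)$. So with conditional probability at least $1/2$ we have $\sum_y|E_y(N_0)-E_y(N_1)|=O(n\sqrt\om)$. Let $s_y\in\{\pm1\}$ be the sign of $E_y(N_0)$, and put $\phi_z:=\sum_ys_y(A_\Gam-pW)_{yz}$. Then
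\[
\sum_{z\in N_1}\phi_z=\sum_ys_yE_y(N_1)\ge\tfrac13\eps^2n\om=\tfrac13\eps^2(np)^2.
\]
We have $|\phi_z|\le3np$, and $\sum_z|\phi_z|=o(n^2p)$ by closeness. Hence $D:=\{z:|\phi_z|>\eps^2np/12\}$ has size $o(n)$, while $|N_1\cap D|\ge\eps^2np/18$. Now \eqref{hit} bounds the probability of (a).

Suppose (b) occurs, and let $D:=\{y:|E_y(N_0)|>\eps\om/4\}$. By \eqref{splitvar} and Chebyshev's inequality, each deviant vertex lies in $D$ with conditional probability $1-o(1)$. So $|N_1\cap D|\ge\eps np/4$ with conditional probability at least $1/2$. For any fixed $\delta<\eps/4$ and $K'$, part (a) applied to $N_0$ shows that $\P(|N|\le2np,\ |D|>\delta n)\le e^{-K'np}$. We conclude from \eqref{hit} by taking $\delta$ small and $K'$ large.
\end{proof}

The \emph{profile} of a set $N$ is the pair $(u_1,u_2)$ defined by $|N\cap\pi_0^{-1}(i)|=u_inp/2$. The cost of a neighborhood with this profile will turn out to be $np$ times
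\[
\Theta(u_1,u_2):=\tfrac12\big(h(u_1)+h(u_2)\big)+\beta Q(u_1,u_2),\qquad Q(u_1,u_2):=\tfrac18\big(au_1^2+2bu_1u_2+au_2^2\big).
\]

\begin{lemma}\label{lem:row}
For each phase, the minimizers of $\Theta$ on $[0,\infty)^2$ are $(a,b)$ and $(b,a)$.
\end{lemma}

\begin{proof}
The minimum is attained in the open quadrant, since $h'(0+)=-\infty$. The stationary points solve
\[
\log u_1=-\tfrac\beta2(au_1+bu_2),\qquad\log u_2=-\tfrac\beta2(bu_1+au_2).
\]
By \eqref{phase} they include $(a,b)$ and $(b,a)$. If $a=b$, then $\Theta$ is strictly convex and we are done.

Suppose $a<b$, and put $s_*:=2/(\beta(b-a))$ and $\nu:=(b+a)/(b-a)>1$. With $(u_1,u_2)=(se^d,se^{-d})$ the equations become
\[
d=(s/s_*)\sinh d,\qquad\log s+\nu(s/s_*)\cosh d=0.
\]
For $d>0$, eliminating $s$ gives
\[
\log s_*+\log(d/\sinh d)+\nu\,d\coth d=0.
\]
As $d\coth d$ is increasing and $\nu>1$, the left side has derivative at least $1/d-d/\sinh^2d>0$. So $(a,b)$ and $(b,a)$ are the only stationary points off the diagonal. Letting $d\downarrow0$ also shows that $\log s_*+\nu<0$.

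A stationary point $(s,s)$ satisfies $\log s+\nu s/s_*=0$, and hence $s>s_*$. The second derivative of $\Theta$ there in the direction $(1,-1)$ is $1/s-1/s_*<0$, so it is not a minimizer.
\end{proof}

\subsection{Proof of Proposition \ref{prop:structure}}

\emph{A stable template.} We want a template that depends only weakly on each edge. For this we use the exponential mechanism of McSherry and Talwar \cite{MT}. Given a graph $G$, sample a template $W$ with probability proportional to
\[
\exp\big(-n\log n\cdot\|A_G-pW\|_\square/p\big).
\]
Changing one edge multiplies the probability of each template by a factor $\exp(O(\log n/(np)))=1+o(1)$. Changing $2np$ edges multiplies it by at most $n^{O(1)}$.

Let $G$ be either $\bG$ or $\bG'$. Whp $e(\bG\setminus\bG')=o(n^2p)$, so Theorem \ref{thm:known}(b) shows that whp $G$ is close to some template. There are at most $2^{n+1}$ templates, so whp $G$ and all the graphs $G-x$ are close to the sampled one.

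Consider an event concerning $W$, $G-x$ and $N_G(x)$, on which $|N_G(x)|\le2np$. To bound its probability we may sample $W$ from $G-x$ instead, at the cost of a factor $n^{O(1)}$. Then $W$ is independent of $N_G(x)$ given $G-x$. The conditional law of $N_G(x)$ has a nonincreasing density with respect to a $p$- or $p'$-random set. This density is largest at the empty set, so it is at most $(1-p)^{-n}\le e^{2np}$. Lemma \ref{lem:inherit} and Chernoff's bound now show that whp the following hold for every $x$.
\begin{enumerate}[(N1)]
\item For all but $o(n)$ vertices $z$, we have $\ell_{xz}(G)=\frac1{np}\sum_{w\in N_G(x)}W_{zw}+o(1)$.
\item Suppose $n^{O(1)}$ vertex sets are specified in advance as functions of $(G-x,W)$. Then each of them that has size $o(n)$ contains $o(np)$ neighbors of $x$.
\end{enumerate}

By closeness, for all but $o(n)$ vertices $x$ the profile of $N_G(x)$ is $(a,b)+o(1)$ if $\pi_0(x)=1$, and $(b,a)+o(1)$ if $\pi_0(x)=2$. With (N1) for $G=\bG$, this gives Assumption \ref{assu}(ii). Part (i) follows from closeness, and (iii) follows from (ii). So Proposition \ref{prop:gibbs} applies. From now on $G=\bG'$, and whp the phase of $W$ is the phase in that proposition.

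\smallskip
\emph{Every neighborhood has an optimal profile.} Let $\Gam$ be good at $x$ and close to $W$, with the same phase. Note that $Mu(N)$ is the number of edges of $\Gam$ inside $N$. Give each set $N$ the weight $\P_{p'}(N)g(\Gam+N)/g(\Gam)$, where $\P_{p'}$ is the law of a $p'$-random set. The conditional law of $N_G(x)$ given $G-x=\Gam$ is proportional to this weight.

To bound the total weight from below, sample $N$ with probabilities $ap$ and $bp$ on the two parts of $\pi_0$. By closeness, $\E u(N)=(Q(a,b)+o(1))np$. By Markov's inequality and Definition \ref{def:good}, with probability at least $1/(2\log n)$ the set $N$ is tame, has profile $(a,b)+o(1)$, and has $u(N)\le(1+1/\log n)\E u(N)$. Changing measure to $\P_{p'}$ and using \eqref{rowweight}, the total weight is at least $\exp(-(\Theta(a,b)+o(1))np)$.

On the other hand, suppose $N$ is tame, has profile $(u_1,u_2)$, and contains at most $\eps np$ deviant vertices. Summing $|N_\Gam(y)\cap N|$ over its other vertices gives $u(N)\ge(Q(u_1,u_2)-O(\eps))np$. By Chernoff's bound and \eqref{rowweight}, such sets have total weight at most $\exp(-(\Theta(u_1,u_2)-O(\eps))np)$. There are at most $n^2$ profiles. The remaining tame sets are handled by Lemma \ref{lem:inherit}(b).

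By Lemma \ref{lem:row}, for each $\delta>0$ the conditional probability that $N_G(x)$ is tame and has profile at distance more than $\delta$ from $\{(a,b),(b,a)\}$ is at most $e^{-c(\delta)np}$. Hence whp every neighborhood has profile $(a,b)+o(1)$ or $(b,a)+o(1)$.

\smallskip
\emph{The final partition.} If $a=b$, put $\pi:=\pi_0$. Otherwise choose the labels $\pi(x)$ independently given $(G,W)$, with
\[
\P(\pi(x)=i\mid G,W)\ \propto\ \exp\big(-|N_G(x)\cap\pi_0^{-1}(i)|/\sqrt{np}\,\big).
\]
Whp every vertex chooses the side on which it has fewer neighbors. Then $\pi$ and $\pi_0$ differ on $o(n)$ vertices. Apart from $x$ itself, these can be read off from $(G-x,W)$. So by (N2), each vertex has $o(np)$ neighbors among them. Thus every vertex has $(a+o(1))np/2$ neighbors in its own part of $\pi$ and $(b+o(1))np/2$ in the other. With \eqref{phase}, this gives (E3).

Fix $x\ne y$. By (N1) and the profile of $N_G(x)$, all but $o(n)$ vertices $z$ have $\ell_{xz}=\lam_1+o(1)$ if $\pi_0(z)=\pi(x)$, and $\ell_{xz}=\lam_2+o(1)$ otherwise. For $z\ne y$, deleting the edges at $y$ changes $\ell_{xz}$ by at most $1/M$. So the exceptional $z$ lie in a set of size $o(n)$ determined by $(G-y,W)$, by $x$, and by the value of $\pi(x)$. By (N2), only $o(np)$ neighbors $z$ of $y$ are exceptional or have $\pi(z)\ne\pi_0(z)$. With \eqref{gibbs} and \eqref{phase}, this gives (E4). Condition (E2) is \eqref{gibbs}, and (E1) holds by domination.

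Finally, changing one edge of $G$ multiplies the conditional probability of any given $(W,\pi)$ by $1+o(1)$, uniformly over all graphs. So conditioning on $(W,\pi)$ multiplies each $\theta_e$ by $1+o(1)$. The conditional law is therefore $2p$-bounded, and (E2) and (E4) are unaffected. By Markov's inequality, (E1)--(E4) hold with conditional probability $1-o(1)$ for $(W,\pi)$ outside an event of probability $o(1)$.\qed

\subsection{Proof of Proposition \ref{prop:adaptive}}

We generate $G$ as in \eqref{Pe}, in stages $x=1,\dots,n$. Stage $x$ exposes the pairs $xy$ with $y<x$. At its start, the graph $\Gam$ induced on $[x-1]$ is known. We may assume that $\Gam$ satisfies the bounds in (E1), and otherwise use an arbitrary order.

Within stage $x$ we speak of exposing $y$ rather than $xy$. We write $\xi_y:=1_{xy\in G}$ and $P_y:=P_{xy}$, and call $y$ a \emph{success} if $\xi_y=1$. Always $P_y\le2p$. For each $y<x$ we follow the running sums
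\[
D_y:=\sum_{z\in N_\Gam(y)\text{ exposed}}(\xi_z-q_{xz}),\qquad S_y:=\sum_{z\in N_\Gam(y)\text{ exposed}}(\xi_z-P_z).
\]

\emph{The order of exposure.} Let $K=K(\eps,\beta)$ be a large integer. By Chernoff's bound, we can partition $[x-1]$ into blocks $V_1,\dots,V_K$ so that $|N_\Gam(y)\cap V_i|\le3np/K$ for all $y$ and $i$. The stage has $K$ rounds.
\begin{itemize}
\item At the start of round $i$, we \emph{list} the unexposed vertices that lie in $V_i$ or have $D_y\le-\eps\om$.
\item An unexposed vertex is \emph{marked} as soon as $D_y\ge\eps\om$, and it stays marked.
\item At each step we expose a marked vertex if an unexposed one exists, and otherwise a listed vertex. The round ends when neither remains.
\end{itemize}
Call $y$ \emph{erratic} if $|S_y|\ge\om^{3/4}$ at some time in the stage.

\begin{claim}\label{claim:P}
Whp, in every stage, $|P_y-q_{xy}|\le2\beta p|D_y|/\om+o(p)$ whenever a vertex $y$ is exposed.
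\end{claim}

\begin{claim}\label{claim:erratic}
Wop, in every stage, each $N_\Gam(y)$ contains at most $np/\om^2$ erratic vertices. If $\om\ge\log^3n$, then wop there are no erratic vertices.
\end{claim}

\begin{claim}\label{claim:D}
Whp, in every stage, $|D_y|\le3\eps\om$ whenever a vertex $y$ is exposed.
\end{claim}

Claims \ref{claim:P} and \ref{claim:D} show that whp $|P_e-q_e|\le7\beta\eps p$ for all $e$. Since $\eps$ is arbitrary, the proposition follows as in Lemma \ref{lem:expose}.

\begin{proof}[Proof of Claim \ref{claim:P}]
Let $\cB$ be the event that one of (E1)--(E4) fails. By Doob's inequality, whp $\P(\cB\mid\cF)=o(1)$ at all steps. Consider a step at which this holds and $y$ is about to be exposed. Let $U$ be the set of $z\in N_G(y)\setminus\{x\}$ for which $xz$ is unexposed, including those with $z>x$. Put
\[
Y:=\sum_{z\in U}(\xi_z-q_{xz}),\qquad\Delta:=\sum_{z\in U}(\theta_{xz}-q_{xz}).
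\]
Then
\begin{equation}\label{codeg}
M\ell_{xy}(G)=\sum_{z\in N_G(y)\setminus\{x\}}q_{xz}+D_y+Y.
\end{equation}

Condition on $\cF$ and $G-x$, which determine $U$, and suppose $|U|\le2np$. Each $\xi_z-\theta_{xz}$ has mean zero given all other pairs. As in Chatterjee's derivation of mean-field equations \cite{Chatterjee}, this gives
\[
\E[Y(Y-\Delta)]=\sum_{z\in U}\E[\theta_{xz}(1-\theta_{xz})]\le4\om.
\]
Hence $\E Y^2\le8\om+\E\Delta^2$. Now $|\Delta|\le4\om$, and $\Delta=o(\om)$ outside $\cB$ by (E4). Averaging over $G-x$ gives $\E[Y^21_{|U|\le2np}\mid\cF]=o(\om^2)$.

Outside $\cB$, conditions (E2) and (E3) together with \eqref{codeg} give $|\theta_{xy}-q_{xy}|\le2\beta p|D_y+Y|/\om+o(p)$. Taking the conditional expectation given $\cF$ proves the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:erratic}]
Freedman's inequality \cite{Freedman} states that a martingale started at $0$, with increments bounded by $1$ and predictable variation at most $V$, reaches a level $s>0$ with probability at most $\exp(-s^2/(2V+2s))$. Each $S_y$ is such a martingale with $V=4\om$. So $y$ is erratic with probability at most $2e^{-c\sqrt\om}$, which settles the case $\om\ge\log^3n$.

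Suppose $\om<\log^3n$, so that $p\le n^{-1/3}$. Fix a set $J$ of $j:=\lceil\om^{-1/3}\log n\rceil$ vertices. Call a vertex \emph{shared} if it has at least two neighbors in $J$. By (E1) at most $\log^6n$ vertices are shared. The probability that at least $\om^{3/4}/4$ of them are successes is at most $(2p\log^6n)^{\om^{3/4}/4}$. So wop the shared vertices contribute at most $\om^{3/4}/2$ in absolute value to each $S_w$.

For $w\in J$, let $S_w'$ be the contribution of the unshared vertices to $S_w$, stopped when $|S'_w|$ reaches $\om^{3/4}/2$. Each step changes at most one $S_w'$. So for any choice of signs, $\sum_{w\in J}\pm S_w'$ is a martingale as above with $V=4j\om$. Hence all the $S_w'$ are stopped with probability at most $2^je^{-cj\sqrt\om}$. Since $j\sqrt\om\gg\log n$, wop some vertex of $J$ is not erratic.

Finally, apply Markov's inequality to the number of $j$-sets of erratic vertices in $N_\Gam(y)$. This loses a factor of at most
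\[
\binom{\lfloor2np\rfloor}j\Big/\binom{\lceil np/\om^2\rceil}j\le(4\om^2)^j=n^{o(1)}.
\]
A union bound over $x$ and $y$ proves the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:D}]
Assume the conclusions of Claims \ref{claim:P} and \ref{claim:erratic}, and fix a stage.

\emph{The drift is small.} Let $\alpha$ be the running maximum of $|D_y-S_y|/\om$ over all $y$, and let $\alpha_i$ be its value after round $i$, with $\alpha_0=0$. While $\alpha\le\eps/2$, every vertex with $|D_y|\ge\eps\om$ is erratic. During this time, round $i$ exposes only vertices that are erratic or lie in $V_i$, and hence at most $4np/K$ vertices of each $N_\Gam(y)$.

We have $D_y-S_y=\sum(P_z-q_{xz})$, summed over the exposed neighbors $z$ of $y$. The erratic ones contribute $O(1/\om)$ in total. By Claim \ref{claim:P}, each of the others contributes at most $2\beta p\alpha+o(p)$ in absolute value. So in round $i$, up to and including the first step at which $\alpha>\eps/2$,
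\[
\alpha\le\alpha_{i-1}+\frac{8\beta}K\alpha+o(1).
\]
For $K\ge16\beta$ this gives $\alpha\le2\alpha_{i-1}+o(1)$. By induction on $i$, $\alpha=o(1)$ throughout the stage. In particular, every marked vertex is erratic, and each round exposes at most $4np/K$ neighbors of any vertex.

\emph{Lower bound.} In one round $D_y$ falls by at most $4\om/K$. If $y$ is exposed in round $i\ge2$, then $D_y>-\eps\om$ at the start of round $i-1$, since otherwise $y$ would have been listed then. Also $D_y=0$ at the start of round $1$. So for $K\ge8/\eps$ we have $D_y\ge-2\eps\om$ when $y$ is exposed.

\emph{Upper bound.} Only marked vertices need attention, so we may assume $\om<\log^3n$. Put $s:=\lceil\log n\rceil$. Since $P_z\le2p$, the following hold wop:
\begin{enumerate}[(i)]
\item any run of at most $snp/\om^2$ consecutive steps contains fewer than $s$ successes;
\item for each $y$, any run of at most $\log^5n$ consecutive exposures of neighbors of $y$ contains fewer than $\eps\om$ successes.
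\end{enumerate}
Indeed, for a given starting point the failure probabilities are at most $(2e/\om)^s$ and $(2p\log^5n)^{\eps\om}$, respectively.

A vertex can become marked only when one of its neighbors is found to be a success. Since marked vertices are erratic, each success marks at most $np/\om^2$ vertices. Define a \emph{cascade} to be the run of steps that starts with an unmarked success and ends when no marked vertex is left unexposed. If a cascade had more than $s$ successes, then $s$ of them would occur within $snp/\om^2$ steps after the first, contrary to (i).

Now let $y$ be marked. At that moment $D_y<\eps\om+1$, and $y$ is exposed in the same cascade. Every vertex exposed in between is adjacent to one of at most $s$ successes $z\ne y$. By (E1), at most $s(2\om+\log^2n)\le\log^5n$ of these vertices are neighbors of $y$. By (ii), $D_y\le2\eps\om+1\le3\eps\om$ when $y$ is exposed.
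\end{proof}

\section{The diamond}\label{sec:diamond}

\begin{proof}[Proof of Theorem \ref{thm:diamond}]
Here $\om=np^2\le(\log n)^{1/3}$ and $M\asymp\om^2$. Put $j:=\lfloor\log n/(3\log\log n)\rfloor$. We show that whp $G(n,cp)$ has an edge lying in $j$ triangles, while whp $\bG$ has none.

Whp $G(n,cp)$ has a matching of size $\lfloor n/8\rfloor$ inside the first half of the vertex set. The numbers of common neighbors that these edges have in the second half are independent binomial variables with mean of order $\om$. Each equals $j$ with probability at least $j^{-j}e^{-O(\om)}\ge n^{-1/2}$. This proves the first statement.

For the second, we begin by showing that wop $e(\bG)\le(1-\delta)p\binom n2$ for some constant $\delta>0$. This is a standard robustness argument; compare \cite[Lemma 2.52]{JLR}. Choose a constant $\gamma>0$ with $(1-\gamma)^5>\eta$. Janson's lower tail inequality \cite[Theorem 2.14]{JLR} gives
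\[
\P\big(X(G(n,(1-\gamma)p))\le t\big)\le e^{-c'n^2p}.
\]
Couple $\bG$ inside a sample $G^*$ of $G(n,p)$. Wop $e(G^*)\le(1+\delta)p\binom n2$. If in addition $e(\bG)>(1-\delta)p\binom n2$, then some set of at most $\delta n^2p$ edges can be deleted from $G^*$ to reach $X\le t$. Given any $G^*$ with this property, deleting its edges independently with probability $\gamma$ reaches $X\le t$ with probability at least $\gamma^{\delta n^2p}$. So $G^*$ has the property with probability at most $\gamma^{-\delta n^2p}e^{-c'n^2p}$, which is exponentially small in $n^2p$ for small $\delta$.

Lemma \ref{lem:slack} now shows that wop $B(\bG)<u:=(\log n)^{5/4}$. If an edge $f$ of $\bG$ lies in $j$ triangles, then it lies in at least $\binom j2$ copies of $H$. Hence $B(\bG-f)\ge\binom j2/M\ge u$. Deleting $f$ is injective and multiplies the probability of a graph by $(1-p)/p$. Therefore
\[
\P(\text{some edge of $\bG$ lies in $j$ triangles})\le\binom n2\frac p{1-p}\,\P(B(\bG)\ge u)=o(1).
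\]
Since having such an edge is an increasing property, the theorem follows.
\end{proof}

\end{document}
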